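\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\pa{\partial}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cO{\mathcal{O}}
\def\one{\mathbf{1}}

\begin{document}

\title[Averaged traces beyond traceability]{Averaged traces for heterogeneous degenerate parabolic transport equations: beyond traceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

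\begin{abstract}
We prove that the velocity averages of every bounded solution to
\[
\pa_t h+\Div_x\big(F(t,x,\la)h\big)=\sum_{i,j=1}^d\pa^2_{x_ix_j}\big(b_{ij}(t,x,\la)h\big)+\pa_\la\gamma,\qquad b\geq0,
\]
converge strongly as $t\to0$ along a set of density one, under a condition on commutators of vector fields which allows bounded measurable coefficients. The condition always holds for real analytic coefficients, so that the traceability assumption of Aleksi\'c and Mitrovi\'c can then be dropped. Among Denjoy--Carleman classes, it can be dropped exactly in the quasi-analytic ones. For ultra-parabolic equations whose flux in the non-diffusive directions is independent of $t$ and analytic in $x$, our condition is necessary and sufficient. As a corollary, quasi-solutions to degenerate parabolic equations with flux and diffusion analytic in $(t,x)$ and $C^1$ in the unknown have strong initial traces.
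\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the initial values of the velocity averages $\int\rho(\la)h\,d\la$ of a weak solution $h\in L^\infty(\R^d_+\times\R)$ to
\begin{equation}\label{eq}
\pa_t h+\Div_x\big(F(t,x,\la)h\big)=\sum_{i,j=1}^d\pa^2_{x_ix_j}\big(b_{ij}(t,x,\la)h\big)+\pa_\la\gamma .
\end{equation}
Here $z=(t,x)\in\R^d_+=(0,\infty)\times\R^d$ and $\la\in\R$. Our standing assumptions are these:
\begin{itemize}
\item $F$ and $b$ are measurable, and bounded on bounded sets;
\item $b$ is symmetric and nonnegative, and its kernel may depend on $(t,x,\la)$;
\item $\gamma$ is a signed measure of finite variation on bounded subsets of $\R^d_+\times\R$.
\end{itemize}

\begin{definition}\label{d-trace}
A solution $h$ \emph{admits an averaged trace} if there are $h_0\in L^\infty(\R^{d+1})$ and a set $E\subset(0,\infty)$ with $|E\cap(0,\tau)|/\tau\to1$ as $\tau\to0$, such that
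\[
\lim_{E\ni t\to0}\int_K\Big|\int_\R\big(h(t,x,\la)-h_0(x,\la)\big)\rho(\la)\,d\la\Big|\,dx=0
\]
for all $\rho\in C^1_c(\R)$ and all compact $K\subset\R^d$. The pair $(F,b)$ has the \emph{trace property} if every bounded solution, with any $\gamma$ as above, admits an averaged trace.
\end{definition}

Aleksi\'c and Mitrovi\'c \cite{AM} studied this question for $C^1$ coefficients in the ultra-parabolic case, where the diffusion acts in the variables $x_1,\dots,x_k$ and is elliptic in them. They assume \emph{traceability}: near almost every point, either the equation is non-degenerate, or a change of variables makes $F_{k+1},\dots,F_d$ independent of $(t,x)$. Some variables may be treated as parameters. We replace this by \emph{bracket traceability} (Definition \ref{d-bt}), in which coordinate derivatives give way to vector fields that need not commute, be independent or span. We shall prove the following.
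\begin{itemize}
\item Bracket traceability implies the trace property (Theorem \ref{t-main}).
\item All real analytic pairs $(F,b)$ have the trace property (Theorem \ref{t-an}). The same is true in a Denjoy--Carleman class if and only if the class is quasi-analytic (Corollary \ref{c-dc}).
\item In the ultra-parabolic case, the trace property forces the sets
\[
\Big\{\la:\ \xi_0+\sum_{j>k}F_j(0,x,\la)\xi_j=0\Big\}
\]
to have boundary of measure zero, for a.e.\ $x$ and all $\xi$. If $F_{k+1},\dots,F_d$ are independent of $t$ and analytic in $x$, this condition is also sufficient, and it is equivalent to bracket traceability (Theorem \ref{t-iff}).
\end{itemize}

The statements of \cite{AM} for general $h$ need two adjustments. First, $E$ is taken there to have full measure. This is impossible already for $\pa_th+\la\pa_xh=\pa_\la\gamma$ (Example \ref{ex-1}), which explains the form of Definition \ref{d-trace}. Second, by Theorem \ref{t-iff}, a smooth homogeneous flux need not have the trace property. Neither phenomenon affects the kinetic functions of nonlinear equations (Section 5).

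Strong initial traces for scalar conservation laws go back to Chen and Rascle \cite{CR} and Vasseur \cite{V}, who assumed non-degeneracy of the flux. Panov \cite{P} removed this assumption for homogeneous fluxes by an induction on the dimension. His method was extended to homogeneous degenerate parabolic equations by Erceg and Mitrovi\'c \cite{EM}, and to stochastic conservation laws in \cite{EKKM}. In heterogeneous media there are, besides \cite{AM}, the results of Neves, Panov and Silva \cite{NPS} for rough non-degenerate fluxes, and of Erceg, Mi\v sur and Mitrovi\'c \cite{EMM} for rough fluxes and a non-degenerate diffusion $b(\la)$. The heterogeneous problem without non-degeneracy is recorded as open in \cite{EM}.

The dimension cannot be reduced when the directions in which the equation acts are not integrable. We use instead a variant of the defect measures of Tartar \cite{T} and G\'erard \cite{G}, adapted to a system of vector fields (see \cite{FF} for a different variant on graded groups). As in the averaging lemmas of \cite{G,LM}, a localization principle controls the frequencies along the fields. A propagation principle then controls the frequencies along their commutators. The weights of commutators are those of H\"ormander \cite{H67} and Nagel, Stein and Wainger \cite{NSW}, and the finiteness condition is Hermann's \cite{Her}.

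Section 2 contains the weak trace and the operator calculus. In Section 3 we prove the basic inequality, for one system of vector fields. The main theorems are stated and proved in Section 4. In Section 5 we obtain strong traces for nonlinear equations, extending the theorem of \cite{EM} to coefficients which depend analytically on $(t,x)$.

\section{Auxiliary results}

By linearity we may assume $|h|\le1$. Put
\[
P=\pa_t+F\cdot\nabla_x+\sum_{i,j} b_{ij}\pa^2_{x_ix_j},
\]
so that \eqref{eq} reads $-P^*h=\pa_\la\gamma$. The first statement is standard, cf.\ \cite{V,AM}.

\begin{proposition}\label{p-weak}
The essential weak-$\star$ limit $h_0$ of $h(t,\cdot,\cdot)$ as $t\to0$ exists, and
\begin{equation}\label{weak}
-P^*(\one_{t>0}h)=\pa_\la\gamma+h_0\,\delta_{t=0}\quad\text{in }\cD'(\R^{d+2}).
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi\in C_c^\infty(\R^{d+1})$, the derivative of $t\mapsto\int h\varphi\,dx\,d\la$ is a finite measure on $(0,1)$. So this function has an essential limit at $0$, and $h_0$ exists by density of such $\varphi$ in $L^1$. To get \eqref{weak}, multiply a test function by $\min\{t/\eps,1\}$ and let $\eps\to0$.
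\end{proof}

For $\rho\in L^1(\R^{d+1})$ let $v_\rho(t,x)=\int\rho(x,\la)(h-h_0)\,d\la$, and let
\[
\mathcal T=\Big\{\rho\in L^1(\R^{d+1}):\ \lim_{\tau\to0}\frac1\tau\int_0^\tau\|v_\rho(t)\|_{L^1(\R^d)}\,dt=0\Big\}.
\]

\begin{lemma}\label{l-T}
$\mathcal T$ is a closed subspace of $L^1(\R^{d+1})$. The solution $h$ admits an averaged trace if and only if $\mathcal T=L^1(\R^{d+1})$.
\end{lemma}

\begin{proof}
The first claim follows from $\|v_\rho(t)\|_{L^1}\le2\|\rho\|_{L^1}$. An averaged trace must coincide with the weak trace. If it exists, $\mathcal T$ contains the products $\one_K(x)\rho(\la)$, whose span is dense. Conversely, let $\mathcal T=L^1$ and let $(\rho_j)$ be dense in its unit ball. The means of $\sum_j2^{-j}\|v_{\rho_j}(t)\|_{L^1}$ over $(0,\tau)$ tend to zero. Hence this function tends to zero along a set of density one.
\end{proof}

\subsection{Frames}

Let $X_1,\dots,X_n$ be smooth real vector fields and $0\le k\le n$. We give a letter $j\in\{1,\dots,n\}$ the \emph{weight} $|j|=1$ if $j\le k$, and $|j|=2$ if $j>k$. The weight $|J|$ of a word $J$ is the sum of the weights of its letters. Commutators are indexed by words: $X_{jJ}=[X_j,X_J]$.

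\begin{definition}\label{d-frame}
Let $O\subset\R^d$ be a bounded open set and $I$ a bounded open interval. Smooth fields $X_1,\dots,X_n$ on $U=(-t_0,t_0)\times O$, together with the integer $k$, form a \emph{frame over $O\times I$} if:
\begin{itemize}
\item[(F1)] for some $r\ge2$, every $X_J$ is a linear combination, with coefficients in $C^\infty(U)$, of the commutators of weight at most $r$;
\item[(F2)] $X_it=0$ for $i\le k$, and on $(0,t_0)\times O\times I$
\[
P=\sum_{j=1}^na_j(z,\la)X_j+\sum_{i,j=1}^k\beta_{ij}(z,\la)X_iX_j,
\]
where $a,\beta$ are bounded and measurable, and $\beta$ is symmetric and nonnegative;
\item[(F3)] $(a,\beta)$ has an essential limit $(a^0,\beta^0)$ in $L^1(O\times I)$ as $t\to0$.
\end{itemize}
We take $a^0,\beta^0$ Borel, and define the \emph{symbol} of the equation in the frame by
\[
\ell(x,\la,\eta)=\mathrm i\sum_{j>k}a^0_j(x,\la)\eta_j+\sum_{i,j\le k}\beta^0_{ij}(x,\la)\eta_i\eta_j,\qquad\eta\in\R^n.
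\]
\end{definition}

Condition (F3) is automatic for coefficients that are independent of $t$, or continuous up to $t=0$.

\subsection{Scaling}

Fix a frame, a compact interval $I'\subset I$, and $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$. Let $\cW$ be the set of nonempty words of weight at most $r$. Put $Z_J=\chi X_J$, where $\chi\in C_c^\infty(U)$ equals one near $\supp\zeta$. We regard $U$ as a subset of a large torus $\T$. By (F1) and the Jacobi identity,
\begin{equation}\label{struct}
[Z_J,Z_{J'}]=\sum_{J''\in\cW,\ |J''|\le|J|+|J'|}c_{J,J'}^{J''}Z_{J''},\qquad J,J'\in\cW,
\end{equation}
with smooth coefficients on $\T$. If $jJ\in\cW$, we choose them so that near $\supp\zeta$ the relation for $[Z_j,Z_J]$ is just $[Z_j,Z_J]=Z_{jJ}$.

Let $\tau\to0$ and $\theta\to0$ be two sequences, whose index we omit, and let $\Lambda\ge1$ be a constant. For $s\in(0,1]$ set $\delta=s\sqrt{\Lambda\tau}$ and
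\[
D_J=\theta\delta^{|J|}Z_J\quad(J\in\cW),\qquad D_0=\theta s,\quad|0|=1 .
\]
With $J$ running over $\cW\cup\{0\}$, define
\[
A=\sum_JD_J^*D_J,\qquad S=(1+A)^{-1},\qquad Wv=\big(\sqrt{2|J|}\,D_JSv\big)_J .
\]
We write $S_1$ for $S$ at $s=1$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(\T,dz/\tau)$. For $m\geq 0$ let $\|v\|_{(m)}=\sum\|D^\alpha v\|$, the sum being over all products $D^\alpha$ of at most $m$ operators $D_J$. Let $\|\cdot\|_{(-m)}$ be the dual norm.

In each usual Sobolev space $H^N(\T)$ we have $\operatorname{Re}(Av,v)_{H^N}\ge-C_N\theta^2\|v\|^2_{H^N}$. By elliptic regularization, $S$ therefore preserves $H^{\pm N}(\T)$ for small $\theta$. This and Friedrichs' lemma justify the commutations and integrations by parts below.

A family of smooth functions $c$ on $\T$, which may depend on $\tau,s,\la$, is called \emph{slow} if it is uniformly bounded and $\tau^\eps\sup|\pa_z^\alpha c|\to0$ for all $\alpha$ and all $\eps>0$. Let $\cD$ be the class of operators $\sum_Jc_JD_J$ with slow $c_J$. It is stable under multiplication by slow functions on either side, and \eqref{struct} gives
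\begin{equation}\label{DD}
\cD^*=\cD,\qquad[\cD,\cD]\subset\theta\cD .
\end{equation}
Let $\Psi^p$ consist of finite sums of products of slow functions, $i$ factors from $\cD$ and $j$ factors $S$, with $i-2j\le p$. Products of classes, such as $\Psi^0\cD S$, also include finite sums.

A derivative falling on a slow function always carries a factor $\sqrt{\Lambda\tau}$. So, for small $\tau$, the constants in the next lemma depend on the suprema of the slow functions involved, but not on $\Lambda$.

\begin{lemma}\label{l-calc}
\begin{itemize}
\item[(a)] For $T\in\Psi^p$ and $m\in\mathbb Z$ we have $\|Tv\|_{(m)}\le C\|v\|_{(m+p)}$.
\item[(b)] If $\theta V\in\cD$, then $T\mapsto[V,T]$ preserves $\Psi^p$, $\Psi^0S$ and $\Psi^0\cD S$.
\item[(c)] If $c$ is slow, the norms of $[c,S]$ and $[c,W]$ on $L^2$ are $o(1)\,s$.
\item[(d)] If $v\in L^2$ is independent of $s$ and $m\ge1$, then
\begin{equation}\label{moments}
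m\int_0^1\langle S^{m-1}Wv,Wv\rangle\frac{ds}s=\|v\|^2-\langle S_1^mv,v\rangle+O_m(\theta)\|v\|^2 .
\end{equation}
For $m=1$ there is no error term, so $\int_0^1\|Wv\|^2\,ds/s\le\|v\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $B\in\cD$ we have, by \eqref{DD},
\begin{equation}\label{BS}
[B,S]=-S[B,A]S\in\theta\,S\cD\cD S.
\end{equation}
This gives (b). For (a) it suffices to show $\|Sv\|_{(m+2)}\le C\|v\|_{(m)}$. The case $m=-1$ is the energy estimate. The cases $m\ge0$ follow by induction from $D_JS=SD_J+[D_J,S]$ and \eqref{BS}, and the remaining ones by duality. Part (c) follows from $[c,S]=-S[c,A]S$, because $[c,D_J]$ and $[c,D_J^*]$ are multiplications by functions of size $o(1)s$.

Next, $s\pa_sA=\sum2|J|D_J^*D_J$, so $s\pa_sS=-W^*W$ and
\[
-s\pa_s\langle S^mv,v\rangle=\sum_{j=0}^{m-1}\langle WS^jv,WS^{m-1-j}v\rangle .
\]
Since $S\to1$ strongly as $s\to0$, the case $m=1$ of (d) follows. For $i\ge1$, the spectral theorem gives
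\[
\sum_J\|D_JS^iv\|^2=\langle AS^{2i}v,v\rangle\le\langle AS^2v,v\rangle\le\|Wv\|^2 .
\]
Together with \eqref{BS}, this yields $\|WS^jv-S^jWv\|\le C_j\theta\|Wv\|$, and \eqref{moments} follows.
\end{proof}

\subsection{Defect measures}

Let $\cH$ be the space of (vector-valued) functions on $\T\times I'\times(0,1]$ that are square integrable for $\tau^{-1}dz\,d\la\,ds/s$. For $\xi\in\R^{\cW}$ put $q=(1+|\xi|^2)^{-1}$. Let $\cP$ be the algebra spanned by the functions
\[
p=c(z,\la)\xi^\alpha q^m,\qquad c\text{ smooth},\quad|\alpha|<2m\ \text{ or }\ |\alpha|=m=0,
\]
where $|\alpha|$ is the ordinary degree. By the Stone--Weierstrass theorem, $\cP$ is dense in $C(\mathcal X)$, where $\mathcal X=\T\times I'\times(\R^\cW\cup\{\infty\})$. Put $\Op(p)=c\,(-\mathrm iD)^\alpha S^m$.

\begin{lemma}\label{l-meas}
Up to operators whose norm tends to zero, $\Op$ is a well defined $*$-homomorphism. Given finitely many bounded sequences in $\cH$, there is a subsequence along which any two of them satisfy
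\[
\langle\Op(p)f,f'\rangle_\cH\to\int_{\mathcal X}p\,d\mu[f,f'],\qquad p\in\cP .
\]
The finite measures $\mu[f,f']$ form a nonnegative Hermitian matrix.
\end{lemma}

\begin{proof}
Up to terms with an extra factor $\theta$, all factors in $\Op(p)$ commute, $D_J^*=-D_J$ for $J\in\cW$, and $A=-\sum_{J\in\cW}D_J^2$. A linear relation in $\cP$ becomes a polynomial identity after multiplication by a power of $1+|\xi|^2$. With Lemma \ref{l-calc}(a), this proves the first claim.

Thus $\Op(\cP)$ generates a commutative $C^*$-subalgebra of the bounded sequences of operators modulo the null sequences. Every character $\pi$ of this subalgebra acts on $\cP$ as evaluation at a point of $\mathcal X$. This is clear for functions of $(z,\la)$. If $\pi(q)\ne0$, take $\xi_J=\pi(q\xi_J)/\pi(q)$ and use $q^2+\sum(q\xi_J)^2=q$. If $\pi(q)=0$, take $\xi=\infty$ and note that $(\xi^\alpha q^m)^3\in q\cP$ when $|\alpha|<2m$.

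Hence $\limsup\|\Op(p)\|\le\sup|p|$, and $\Op$ extends to a $*$-homomorphism on $C(\mathcal X)$. A diagonal argument and the Riesz theorem finish the proof.
\end{proof}

We write $\mu[f]=\mu[f,f]$. By nonnegativity, $\mu[f,f']$ satisfies the Cauchy--Schwarz inequality, and it is absolutely continuous with respect to both $\mu[f]$ and $\mu[f']$.

For $j\le n$, the vector field
\[
H_j=\sum_{J\in\cW}\ \sum_{J'\in\cW,\ |J'|=|j|+|J|}c_{j,J}^{J'}(z)\,\xi_{J'}\,\pa_{\xi_J}
\]
maps $\cP$ into itself. In $\theta^{-1}[D_j,D_J]$, the terms of lower weight in \eqref{struct} carry a factor $\delta$. So the Leibniz rule and \eqref{BS} give
\begin{equation}\label{poisson}
\theta^{-1}[D_j,\Op(p)]=\Op(H_jp)+o(1).
\end{equation}
On $\supp\zeta$ we have $H_j\xi_J=\xi_{jJ}$ whenever $jJ\in\cW$.

\section{Averaged traces in a fixed frame}

All our positive results come from the following inequality.

\begin{theorem}\label{t-key}
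Suppose that there is a frame over $O\times I$. Let $\rho\ge0$ be a bounded Borel function vanishing outside $O\times I$, and let the number $\kappa\ge0$ satisfy
\begin{equation}\label{kappa}
\int_{\{\la:\ \ell(x,\la,\eta)=0\}}\rho(x,\la)\,d\la\le\kappa\qquad\text{for a.e. $x\in O$ and all }\eta\ne0 .
\end{equation}
Then every bounded solution to \eqref{eq} satisfies
\begin{equation}\label{key}
\limsup_{\tau\to0}\frac1\tau\int_{\R^d_+}e^{-2t/\tau}\Big(v_\rho^2-\kappa\int_\R\rho\,(h-h_0)^2d\la\Big)dz\le0 .
\end{equation}
\end{theorem}

\begin{proof}
On bounded sets of $L^\infty(O\times I)$, both terms in \eqref{key} are continuous in $\rho$ for the $L^1$ norm, uniformly in $\tau$. So we may assume that $\rho$ is supported in a compact set $O'\times I'\subset O\times I$. Choose $\zeta=1$ near $\{0\}\times O'$. Fix a sequence $\tau\to0$ realizing the upper limit. We pass to subsequences freely.

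\medskip\noindent\emph{Step 1. Regularization.}
Let $\sigma=\sqrt{\beta^0}$. For $\theta=1,\frac12,\frac13,\dots$ choose $a',\sigma',g,\rho'\in C_c^\infty(O\times I)$, bounded independently of $\theta$, which are within $\theta^3$ of $a^0,\sigma,h_0,\rho$ in $L^2(O\times I)$. Choose $\eps<\min\{\theta,\operatorname{dist}(I',\pa I)\}$ so that these four functions change by at most $\theta^3$ when $\la$ changes by at most $\eps$. The superscript $\eps$ denotes mollification in $\la$ at this scale.

Last, choose $\tau=\tau(\theta)$ from our sequence. We take it so small that $a',\sigma',\rho'$ are slow and that the estimates stated below for small $\tau$ hold. From now on $\la\in I'$. Put
\[
Y'=\sum_{j\le n}a_j'Z_j,\qquad X_l'=\sum_{i\le k}\sigma'_{il}Z_i,\qquad P'=Y'+\sum_{l=1}^k(X_l')^2 .
\]
Near $\supp\zeta$ write $P=\sum p_\alpha Z^\alpha$ and $P'=\sum p'_\alpha Z^\alpha$. Here $Z^\alpha$ runs over the operators $Z_i$ ($i\le k$) of weight one, and the operators $Z_j$ ($j>k$) and $Z_iZ_{i'}$ ($i,i'\le k$) of weight two. By \eqref{weak}, near $\supp\zeta$,
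\begin{align*}
-P'^*\big(\one_{t>0}(h^\eps-g)\big)={}&\pa_\la\gamma^\eps+(h_0^\eps-g\,Y't)\,\delta_{t=0}\\
&+\one_{t>0}P'^*g+\sum_\alpha(Z^\alpha)^*e_\alpha,
\end{align*}
where $e_\alpha=\one_{t>0}\big((p_\alpha h)^\eps-p'_\alpha h^\eps\big)$. In weight one, $|e_\alpha|\le C_\theta$. In weight two, $|e_\alpha|\le C$, and (F3) gives
\[
\tau^{-1}\int e^{-t/\tau}e_\alpha^2\,dz\,d\la\le C\theta^6
\]
for small $\tau$. The $L^2(O\times I')$ norm of $h_0^\eps-g$ is $O(\theta^3)$. Since $Pt=1$, we also have $|Y't-1|\le C(|a'-a^0|+|t|)$.

Now set
\[
y=\zeta e^{-t/\tau}\one_{t>0}(h^\eps-g).
\]
The fields of weight one annihilate $e^{-t/\tau}$, so the Leibniz rule gives
\begin{equation}\label{eqy}
(-P'^*+\tau^{-1})y=\mathfrak m+\sum_\alpha(Z^\alpha)^*f_\alpha .
\end{equation}
In weight two, $f_\alpha=\zeta e^{-t/\tau}e_\alpha$. In weight one, $|f_\alpha|\le C_\theta e^{-t/\tau}\one_{t>0}$. For each $\la$, the term $\mathfrak m$ is a measure on $\supp\zeta\cap\{t\geq0\}$, bounded by $Ce^{-t/\tau}$ times
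\[
|\pa_\la\gamma^\eps|+|h_0^\eps-gY't|\,\delta_{t=0}+C_\theta+\tau^{-1}\Big(|Y't-1|+\sum_{\text{weight two}}|e_\alpha|\Big).
\]
The mass of $e^{-t/\tau}|\gamma|$ on a bounded set tends to zero with $\tau$. Therefore $\int_{I'}|\mathfrak m|(\T)\,d\la\le C\theta^3$ for small $\tau$.

Put $V_0=-\delta^2Y'^*$, $V_l=-\delta X_l'^*$ and $L=V_0-\sum_{l=1}^kV_l^2$. For $0\le l\le k$ we have $\theta V_l\in\cD$, and $V_l+V_l^*$ is a function tending uniformly to zero. Multiplying \eqref{eqy} by $\delta^2$, we get
\begin{equation}\label{eqs}
(L+\Lambda s^2)y=R:=\delta^2\mathfrak m+\theta^{-2}\sum_\alpha B_\alpha\tilde f_\alpha,\qquad B_\alpha\in\cD\cup\cD\cD .
\end{equation}
Here $\tilde f_\alpha=f_\alpha$ in weight two and $\tilde f_\alpha=\sqrt\tau f_\alpha$ in weight one. These functions do not depend on $s$. For small $\tau$ they satisfy $|\tilde f_\alpha|\le C$ and $\int_{I'}\|\tilde f_\alpha\|^2d\la\le C\theta^6$.

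\medskip\noindent\emph{Step 2. Energy estimates.}
We estimate the measure by truncation, in the spirit of Murat's lemma. Since $y$ and $\tilde f_\alpha$ are bounded, \eqref{eqs} shows that
\[
|\langle\delta^2\mathfrak m,\varphi\rangle|\le C\theta^{-2}\sum_{|\alpha|\le2}\|D^\alpha\varphi\|_{L^1(dz/\tau)} .
\]
Let $\varphi$ be real and smooth, with $\|\varphi\|_{(2)}\le1$. For $M>0$ put $\varphi_M=M\psi(\varphi/M)$, where $\psi\in C_c^\infty(\R)$ is the identity on $[-1,1]$. The set $\{|\varphi|>M\}$ has $dz/\tau$-measure at most $M^{-2}$. By the chain rule and the Cauchy--Schwarz inequality, $\|D^\alpha(\varphi-\varphi_M)\|_{L^1(dz/\tau)}\le C/M$ for $|\alpha|\le2$. Consequently
\[
|\langle\delta^2\mathfrak m,\varphi\rangle|\le C\big(Ms^2|\mathfrak m|(\T)+\theta^{-2}M^{-1}\big).
\]
Optimizing in $M$ gives $\|\delta^2\mathfrak m\|_{(-2)}^2\le Cs^2\theta^{-2}|\mathfrak m|(\T)$.

Next, $SWB_\alpha=SWB_\alpha(1+A)S\in\Psi^0\cD S$, so $\|SWB_\alpha\tilde f_\alpha\|\le C\|W\tilde f_\alpha\|$. Lemma \ref{l-calc}(a),(d) now gives, for each fixed $\Lambda$,
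\begin{equation}\label{Rsmall}
\int_{I'}\|SR\|^2\big|_{s=1}\,d\la\to0,\qquad\|SWR\|_\cH\to0 .
\end{equation}

Let $T=S$ or $T=SW$. Then
\begin{equation}\label{eqT}
(L+\Lambda s^2)Ty=TR+T_0y+\sum_{l=1}^kV_lT_ly,
\end{equation}
where $T_l=-2[V_l,T]$ and $T_0=[V_0,T]+\sum_{l\geq1}[V_l,[V_l,T]]$. Pairing with $Ty$ gives
\begin{equation}\label{energy}
\Lambda s^2\|Ty\|^2+\frac12\sum_{l=1}^k\|V_lTy\|^2\le C\Big(\|Ty\|^2+\|TR\|^2+\sum_{l=0}^k\|T_ly\|^2\Big).
\end{equation}
If $T=S$, Lemma \ref{l-calc}(b) gives $\|T_ly\|\le C\|Sy\|$. Neither this constant nor the one in \eqref{energy} depends on $\Lambda$. We fix $\Lambda$ large, take $s=1$ and absorb these terms. By \eqref{Rsmall},
\begin{equation}\label{low}
\int_{I'}\|S_1y\|^2d\la\to0 .
\end{equation}

Put $w=Wy$ and $\tilde w=Sw$. Both are bounded in $\cH$ by Lemma \ref{l-calc}(d). If $T=SW$, then $\|T_ly\|\le C\|w\|$ by Lemma \ref{l-calc}(b). So \eqref{Rsmall}--\eqref{energy} give
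\begin{equation}\label{G}
V_l\tilde w=G_l\quad(1\le l\le k),\qquad V_0\tilde w=G_0+\sum_{l=1}^kV_lG_l',
\end{equation}
with all $G_l$ and $G_l'$ bounded in $\cH$.

\medskip\noindent\emph{Step 3. Localization and propagation.}
Let $\mu=\mu[\tilde w]=q^2\mu[w]$. For slow $c=c(z,\la)$, Lemma \ref{l-calc}(c),(d) gives
\begin{equation}\label{ac}
\|cw\|_\cH^2\le\int_{I'}\|cy\|^2d\la+o(1),
\end{equation}
and the same bound holds for $\tilde w$. Recall that $|y|\le C\zeta e^{-t/\tau}\one_{t>0}$. Hence $\mu[w]$ lives on $\{t=0\}\cap\supp\zeta$, and its $(x,\la)$-marginal has a bounded density. Moreover, if $c'(x,\la)$ is slow and converges to $c$ in $L^2$, then
\begin{equation}\label{rough}
\langle c'\Op(p)f,f'\rangle_\cH\to\int c\,p\,d\mu[f,f']\qquad\text{for }f'\in\{w,\tilde w\}.
\end{equation}
To see this, compare $c'$ with a fixed smooth approximation of $c$ by means of \eqref{ac}.

Extend the matrix $\sigma$ by setting $\sigma_{j0}=a_j^0$ for $j>k$, and letting its other new entries $\sigma_{jl}$ ($j\le n$, $0\le l\le k$) vanish. Then
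\begin{equation}\label{zero}
\ell(x,\la,\eta)=0\iff\sum_j\sigma_{jl}\eta_j=0\quad\text{for }l=0,\dots,k.
\end{equation}
Put $\mathsf H_l=\sum_j\sigma_{jl}H_j$. For real $p\in\cP$, let $B$ be the self-adjoint part of $\Op(p)$. Since $a'$ and $\sigma'$ are slow, \eqref{poisson} and \eqref{rough} show that
\[
\langle[V_l,B]f,\tilde w\rangle_\cH\to\int\mathsf H_lp\,d\mu[f,\tilde w]
\]
for each of our bounded sequences $f$. From $V_l^*=-V_l+o(1)$ we obtain
\begin{align}
\langle BV_lG_l',\tilde w\rangle_\cH&=-\langle[V_l,B]G_l',\tilde w\rangle_\cH-\langle BG_l',G_l\rangle_\cH+o(1),&&l\ge1,\label{id1}\\
\langle[V_l,B]\tilde w,\tilde w\rangle_\cH&=-2\operatorname{Re}\langle BV_l\tilde w,\tilde w\rangle_\cH+o(1),&&l\ge0.\label{id2}
\end{align}
By \eqref{G} and \eqref{id1}, $\langle BV_l\tilde w,\tilde w\rangle_\cH$ is bounded for every $l\ge0$. Multiply it by $\theta$, take $p\in q\cP$ and pass to the limit. This gives the localization principle
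\begin{equation}\label{loc}
\sum_j\sigma_{jl}\xi_j=0\qquad\mu\text{-a.e.},\quad l=0,\dots,k .
\end{equation}

Passing to the limit in \eqref{id2} gives the propagation estimates
\begin{gather*}
\Big|\int\mathsf H_lp\,d\mu\Big|\le C\sup|p|\qquad(l\ge1),\\
\Big|\int\mathsf H_0p\,d\mu-2\operatorname{Re}\sum_{l=1}^k\int\mathsf H_lp\,d\mu[G_l',\tilde w]\Big|\le C\sup|p| .
\end{gather*}
By polynomial approximation in $C^1$, they apply to $p=\varphi\,N^{-1}\arctan(Nq\xi_J)$ with real $\varphi\in\cP$. As $N\to\infty$ we have $\sup|p|\to0$. At the same time, $\mathsf H_lp$ converges boundedly to $\varphi\,q\,\one_{\{\xi_J=0\}}\mathsf H_l\xi_J$ at finite $\xi$. The first estimate therefore yields
\begin{equation}\label{prop}
\mathsf H_l\xi_J=0\qquad\mu\text{-a.e. on }\{\xi_J=0\}
\end{equation}
for $l\ge1$. Since $\mu[G_l',\tilde w]\ll\mu$, the sum in the second estimate then tends to zero. So \eqref{prop} holds for $l=0$ as well.

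Given $\xi\ne0,\infty$, choose a shortest word $iJ\in\cW$ with $\xi_{iJ}\ne0$, say the first such word in a fixed order. Then either $J$ is empty or $\xi_J=0$. Define $\eta(\xi)\in\R^n\setminus\{0\}$ by
\[
\eta_j(\xi)=\xi_{jJ}\ \text{ if }|j|=|i|,\qquad\eta_j(\xi)=0\ \text{ otherwise}.
\]
Note that $\eta(\xi)$ does not depend on $\la$. Each column of $\sigma$ involves letters of one weight only. If this weight differs from $|i|$, then $\sum_j\sigma_{jl}\eta_j(\xi)=0$ trivially. If it equals $|i|$, the same sum vanishes $\mu$-a.e., by \eqref{loc} for empty $J$ and by \eqref{prop} otherwise. In view of \eqref{zero}, the restriction of $\mu[w]$ to $\{\xi\ne0,\infty\}$ is concentrated on
\[
\Sigma=\{\xi\ne0,\infty;\ \ell(x,\la,\eta(\xi))=0\}.
\]

\medskip\noindent\emph{Step 4. Averaging.}
Let $\bar y=\int_{I'}\rho'y\,d\la$, $\bar w=W\bar y$ and $Q=\lim\|\bar y\|^2$. By Lemma \ref{l-calc}(c) and \eqref{low},
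\[
\|S_1\bar y\|\to0,\qquad\Big\|\bar w-\int_{I'}\rho'w\,d\la\Big\|_\cH\to0 .
\]
As $\bar w$ is independent of $\la$, we have $\mu[\bar w]=\bar\mu(dz,d\xi)\otimes d\la$. As in \eqref{ac}, the $x$-marginal of $\bar\mu$ is absolutely continuous.

From \eqref{moments} we get $\int q^{m-1}d\bar\mu=Q/m$ for all $m\ge1$. Thus the image of $\bar\mu$ under $q$ is $Q$ times the Lebesgue measure on $[0,1]$. In particular, $\bar\mu$ has mass $Q$, and it charges neither $\{\xi=0\}$ nor $\{\xi=\infty\}$. It follows that $\mu[\bar w,w]$ is concentrated on $\Sigma$. By \eqref{rough} and \eqref{kappa},
\begin{align*}
Q=\lim\langle\rho'\bar w,w\rangle_\cH=\int_\Sigma\rho\,d\mu[\bar w,w]
&\le\Big(\int_\Sigma\rho\,d\la\,d\bar\mu\Big)^{1/2}\Big(\int\rho\,d\mu[w]\Big)^{1/2}\\
&\le(\kappa Q)^{1/2}\Big(\int\rho\,d\mu[w]\Big)^{1/2}.
\end{align*}
Approximating $\sqrt\rho$ by smooth functions in \eqref{ac}, we conclude that
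\[
Q\le\kappa\liminf\frac1\tau\int\rho\,y^2\,dz\,d\la .
\]

Finally, $h^\eps-g=(h-h_0)^\eps+(h_0^\eps-g)$, and $\rho^\eps\to\rho$ in $L^2$. Hence $\bar y-e^{-t/\tau}v_\rho\to0$ in $L^2(\R^d_+,dz/\tau)$. By Jensen's inequality,
\[
\frac1\tau\int\rho\,y^2\,dz\,d\la\le\frac1\tau\int_{t>0}e^{-2t/\tau}\rho\,(h-h_0)^2\,dz\,d\la+o(1).
\]
This proves \eqref{key}.
\end{proof}

\section{The heterogeneous case; proofs of the main theorems}

We can now state the condition that replaces traceability.

\begin{definition}\label{d-bt}
The pair $(F,b)$ is \emph{bracket traceable} if $\R^d\times\R$ is, up to a null set, a countable union of Borel sets $\Gamma$ with the following property. There is a frame over some $O\times I\supset\Gamma$ such that, for a.e.\ $x\in O$ and all $\eta\ne0$,
\[
\big|\{\la:\ (x,\la)\in\Gamma,\ \ell(x,\la,\eta)=0\}\big|=0 .
\]
\end{definition}

\begin{theorem}\label{t-main}
A bracket traceable pair has the trace property.
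\end{theorem}

\begin{proof}
For a bounded $\rho\ge0$ vanishing outside one of the sets $\Gamma$, Theorem \ref{t-key} applies with $\kappa=0$ and gives $\rho\in\mathcal T$. Such functions span a dense subspace of $L^1$. Apply Lemma \ref{l-T}.
\end{proof}

\begin{remark}
The conditions of \cite{AM} correspond to frames of coordinate fields, for which (F1) is trivial. Their non-degenerate case is Definition \ref{d-bt} for the frame
\[
\pa_{x_1},\dots,\pa_{x_k};\ \pa_t,\pa_{x_{k+1}},\dots,\pa_{x_d}.
\]
In their other case the equation is reduced to one with $F_j=F_j(\la)$ for $j>k$. Theorem \ref{t-iff} gives the exact answer for such equations. Unlike \cite{AM}, we assume nothing about the derivatives of $h$.
\end{remark}

\subsection{Analytic coefficients}

Consider the following assumption.
\begin{itemize}
\item[(A)] For a.e.\ $(x,\la)$ there are a ball $\Omega\subset\R^{1+d}$ centred at $(0,x)$ and an open interval $I_0\ni\la$ such that $F$ and $b$ extend to $\Omega\times I_0$, with $b\ge0$. The extensions are real analytic in $z$ for each $\la$. They and all their $z$-derivatives are continuous in $(z,\la)$.
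\end{itemize}

\begin{lemma}\label{l-an}
Let $\Omega\times I_0$ be as in \textup{(A)}, and let $I\Subset I_0$ be an open interval. Almost every $x_0$ with $(0,x_0)\in\Omega$ has a neighbourhood $O$ with a frame over $O\times I$ such that $n\le2d+1$ and the following holds. For $x\in O$ and $\eta\ne0$, the function $\ell(x,\cdot,\eta)$ is not identically zero on $I$. It is a finite linear combination of $1$ and of entries of $\pa_t^jF(0,x,\cdot)$ and $\pa_t^jb(0,x,\cdot)$, $j\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring generated by $1$, $t$ and the entries of $F(\cdot,\la)$ and $b(\cdot,\la)$, $\la\in I\cap\mathbb Q$, together with all their derivatives. It is a countable integral domain. Every nonzero element has the form $t^pg$, where $g$ is smooth and $g(0,\cdot)\ne0$ almost everywhere. We call $p$ its order.

Fix $z_0=(0,x_0)$ at which none of these functions $g$ vanishes. Let $\cO$ consist of zero and the quotients of elements of $\mathcal R$ that have nonnegative order. These are exactly the quotients that extend smoothly near $z_0$, so $\cO$ is stable under differentiation. Every subset of $\cO^N$ contains a basis of the $\cO$-module it generates. Indeed, among the nonzero minors of maximal size choose one of least order, and apply Cramer's rule.

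Let $\la\in I$ be rational and $b=b(\cdot,\la)\ne0$. Some diagonal entry $b_{ii}$ is nonzero. It is nonnegative on both sides of $t=0$, so $b_{ii}=t^{2p}g$ with $g(z_0)>0$. Since $b_{ij}^2\le b_{ii}b_{jj}$, the vector $v=t^{-p}(b_{ij})_j$ lies in $\cO^d$. The matrix $b-g^{-1}v\otimes v$ is nonnegative near $z_0$, and its $i$-th row vanishes. Repeating this, we write $b(\cdot,\la)$ as a finite sum of terms $c\,v\otimes v$, with $v\in\cO^d$, $c\in\cO$ and $c(z_0)>0$.

From all these vectors $v$ extract a basis $X_1,\dots,X_k$, where $k\le d$ and $X_i$ comes from $\la=\la_i$. For rational $\la$ we then have $b=\sum\beta_{ij}X_i\otimes X_j$ with $\beta_{ij}\in\cO$. Near $z_0$,
\begin{equation}\label{bi}
\beta(z,\la_i)\eta\cdot\eta\ge c\,\eta_i^2,\qquad c>0.
\end{equation}
The operators $Y_\la=P-\sum\beta_{ij}X_iX_j$ are vector fields with coefficients in $\cO$. Extract from them a basis $X_j=Y_{\la_j}$, $k<j\le n$, where $n-k\le d+1$. Then $Y_\la=\sum_{j>k}a_jX_j$ with $a_j\in\cO$, and
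\begin{equation}\label{aj}
a_i(z,\la_j)=\delta_{ij},\qquad i,j>k.
\end{equation}

By Cramer's rule, each $\beta_{ij}$ and $a_j$ equals $N(z,\la)/\Delta(z)$. Here $\Delta\in\mathcal R$ has some order $p$, and $N$ is affine in the entries of $F$ and $b$, with coefficients in $\mathcal R$ independent of $\la$. For rational $\la$ we have $\pa_t^jN=0$ on $\{t=0\}$ for $j<p$. By continuity this holds for all $\la\in\bar I$. So the same formulas define continuous functions on $U\times\bar I$, for a neighbourhood $U$ of $z_0$, with the value $\pa_t^pN/\pa_t^p\Delta$ at $t=0$.

The identity in (F2) extends from rational to all $\la$. Also $\beta\ge0$, because $X_1,\dots,X_k$ are independent for $t\ne0$ if $U$ is small. By \eqref{bi} and \eqref{aj}, $\ell(x,\la_j,\eta)=0$ implies $\eta_j=0$, for every $j\le n$.

It remains to check (F1). All $X_J$ lie in $\cO^{d+1}$, so those of weight at most some $r\geq2$ generate the others over $\cO$. Shrink $U$ so that the finitely many relations expressing $X_{jJ}$, $|J|\le r$, have smooth coefficients on $U$. Then (F1) follows by induction on the length of the word.
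\end{proof}

\begin{theorem}\label{t-an}
Suppose that $F$ and $b$ extend real analytically in $(t,x,\la)$, with $b\ge0$, to a neighbourhood of almost every point $(0,x,\la)$. Then $(F,b)$ is bracket traceable, and every bounded solution to \eqref{eq} admits an averaged trace.
\end{theorem}

\begin{proof}
In Lemma \ref{l-an}, the function $\ell(x,\cdot,\eta)$ is now analytic, so its zeros are isolated. Take for $\Gamma$ countably many of the sets $O\times I$, and apply Theorem \ref{t-main}.
\end{proof}

\subsection{A necessary and sufficient condition}

We return to the ultra-parabolic setting. The value $k=0$ is allowed.
\begin{itemize}
\item[(U)] $F$, $\nabla_xF$, $b$, $\nabla_xb$ and $\nabla^2_xb$ are continuous up to $t=0$. We have $b_{ij}=0$ if $\max\{i,j\}>k$, and $(b_{ij}(0,x,\la))_{i,j\le k}$ is positive definite for a.e.\ $(x,\la)$.
\end{itemize}
For $\xi=(\xi_0,\xi_{k+1},\dots,\xi_d)$ consider the closed set
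\[
N(x,\xi)=\Big\{\la\in\R:\ \xi_0+\sum_{j>k}F_j(0,x,\la)\xi_j=0\Big\}.
\]
Non-degeneracy requires these sets to be null for $\xi\neq0$. What matters for traces is only their boundary:
\begin{equation}\label{N}
|\pa N(x,\xi)|=0\qquad\text{for a.e. $x$ and all $\xi$.}
\end{equation}

\begin{theorem}\label{t-iff}
Assume \textup{(U)}.
\begin{itemize}
\item[(i)] The trace property implies \eqref{N}.
\item[(ii)] Let $F_{k+1},\dots,F_d$ be independent of $t$, and real analytic in $x$ for each $\la$. Then \eqref{N}, bracket traceability and the trace property are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that \eqref{N} fails. Then there are $M,c>0$ and a bounded set $G\subset\R^d$ of positive outer measure with the following property. For each $x_0\in G$ there is $\xi$ such that $\mathcal C=\pa N(x_0,\xi)\cap[-M,M]$ has measure at least $c$. Necessarily $(\xi_{k+1},\dots,\xi_d)\ne0$.

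Fix $\eps\in(0,1)$ and $x_0\in G$. Put
\[
p(z,\la)=\xi_0+\sum_{j>k}F_j(z,\la)\xi_j,\qquad p_0(\la)=p(0,x_0,\la).
\]
Divide $[-M,M]$ into intervals shorter than $\eps$. Each of them that meets $\mathcal C$ in positive measure contains a nonempty open subset of $\{p_0\ne0\}$. Place there a nonnegative bump whose integral is that measure. We obtain $g\in C_c(\{p_0\ne0\}\cap(-M,M))$ with
\[
\Big|\int_{-\infty}^\la(\one_{\mathcal C}-g)\,d\la'\Big|\le\eps\qquad\text{for all }\la .
\]
Choose $R>0$ with $|g/(Rp_0)|\le\eps$. Then choose a ball of radius at most one, centred at $x_0$, on which $R|p-p_0|\le\eps$ for $|\la|\le M$ and small $t$. Let $\psi(x)$ be a cut-off function supported in this ball and equal to one on the concentric ball of half the radius. Fix a nonzero $\vartheta\in C_c^\infty(\frac12,1)$, and set
\begin{gather*}
h=\psi(x)\Big[\vartheta(t/\tau)\one_{\mathcal C}\cos\Phi-\vartheta'(t/\tau)\frac g{Rp_0}\sin\Phi\Big],\\
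\Phi=\frac R\tau\Big(\xi_0t+\sum_{j>k}\xi_jx_j\Big).
\end{gather*}
The phase $\Phi$ does not depend on $x_1,\dots,x_k$, and $p_0=0$ on $\mathcal C$. Hence
\begin{align*}
-P^*h=\frac\psi\tau\Big[&\vartheta'\,(\one_{\mathcal C}-g)\cos\Phi-\vartheta\,\one_{\mathcal C}R(p-p_0)\sin\Phi\\
&-\frac g{Rp_0}\big(\vartheta''\sin\Phi+\vartheta'R(p-p_0)\cos\Phi\big)\Big]+O(1),
\end{align*}
where $O(1)$ stays bounded as $\tau\to0$. So, for small $\tau$, the function $\gamma=-\int_{-\infty}^\la P^*h\,d\la'$ satisfies $|\gamma|\le C\eps/\tau$. It vanishes unless $\tau/2<t<\tau$. Also $|h|\le C$. Here $C$ depends only on $M$ and $\vartheta$.

By Vitali's covering lemma, finitely many of our balls are disjoint and have total measure bounded below independently of $\eps$. Add the corresponding functions $h$, with a common small $\tau$. In each ball,
\[
\int h\,d\la=\psi\big(\vartheta(t/\tau)|\mathcal C|\cos\Phi+O(\eps)\big),
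\]
and $\int\psi|\cos\Phi|\,dx\to\frac2\pi\int\psi\,dx$ as $\tau\to0$, uniformly in $t$. Thus, for small $\eps$ and $\tau$,
\begin{equation}\label{fail}
\frac1\tau\int_0^\tau\!\!\int\Big|\int h\,d\la\Big|\,dx\,dt\ge c'>0,
\end{equation}
with $c'$ independent of $\eps$.

Finally, add these solutions over $\eps=2^{-\nu}$, choosing $\tau_{\nu+1}<\tau_\nu/4$. The sum is a bounded solution with bounded support, and its $\gamma$ is finite on bounded sets. It vanishes on time intervals accumulating at zero, so $h_0=0$. By \eqref{fail} and Lemma \ref{l-T}, it admits no averaged trace.

(ii) By (i) and Theorem \ref{t-main}, it suffices to show that \eqref{N} implies bracket traceability. Let $Y_\la=\pa_t+\sum_{j>k}F_j(x,\la)\pa_{x_j}$. For an open interval $I$ with rational endpoints, let $\mathcal V(x,I)$ be the span of the vectors $Y_\la(x)$, $\la\in I$.

Choose $\la_{k+1},\dots,\la_n\in I$, with $n$ maximal, so that the fields $X_j=Y_{\la_j}$ are independent at some point. By analyticity they form a basis of $\mathcal V(x,I)$ on an open set of full measure. Add the fields $X_i=\pa_{x_i}$, $i\le k$. All $X_J$ are analytic and independent of $t$, so their span has maximal dimension on an open set of full measure. Near every point of the intersection of these two sets, we obtain a frame over some $O\times I$, with $\beta=(b_{ij})_{i,j\le k}$.

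Let $\Gamma_I$ be the Borel set of all $(x,\la)\in\R^d\times I$ such that $\mathcal V(x,I_1)=\mathcal V(x,I)$ for all rational intervals $I_1$ with $\la\in I_1\subset I$. The sets $\Gamma_I$ cover $\R^d\times\R$, because the dimension can drop only finitely often.

If $(\eta_1,\dots,\eta_k)\ne0$, then $\ell\ne0$ wherever $\beta^0$ is positive definite. For the remaining $\eta\ne0$ we have $\ell=\mathrm i\,\xi\cdot Y_\la(x)$, with some $\xi$ that does not annihilate $\mathcal V(x,I)$. A zero $\la$ of this function with $(x,\la)\in\Gamma_I$ cannot be an interior point of $N(x,\xi)$. So it lies in the null set $\pa N(x,\xi)$. Hence countably many of the sets $\Gamma_I\cap(O\times I)$ satisfy Definition \ref{d-bt}.
\end{proof}

Let $(M_j)$ be a positive log-convex sequence with $M_{j+1}\le C^{j+1}M_j$. The Denjoy--Carleman class $C^M$ consists of the smooth functions that satisfy bounds $|\pa^\alpha f|\le C^{|\alpha|+1}M_{|\alpha|}$ on each compact set. It is quasi-analytic if and only if $\sum M_{j-1}/M_j=\infty$; see \cite[Section 1.3]{H}.

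\begin{corollary}\label{c-dc}
All pairs $(F,b)$ with entries in $C^M(\R^{d+2})$ and $b\ge0$ have the trace property if and only if $C^M$ is quasi-analytic.
\end{corollary}

\begin{proof}
The class is a ring, stable under differentiation and under restriction to coordinate subspaces. If it is quasi-analytic, a nonzero member has at each point a nonzero derivative. Its zero set then lies in countably many hypersurfaces, and so it is null. No other property of analytic functions was used in Lemma \ref{l-an} and Theorem \ref{t-an}.

Otherwise, \cite[Theorem 1.3.5]{H} provides bumps $\varphi$ with arbitrarily small support and $|\varphi^{(j)}|\le C_\varphi2^jM_j$. Put a sufficiently small multiple of such a bump into each gap of a Cantor set of positive measure. The sum $F_1(\la)$ belongs to $C^M$, and $\pa\{F_1=0\}$ contains the Cantor set. Apply Theorem \ref{t-iff}(i) to $F=(F_1,0,\dots,0)$ and $b=0$.
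\end{proof}

\begin{example}\label{ex-1}
\emph{The set $E$ cannot be taken of full measure.} Let $\vartheta\in C_c^\infty(\frac12,2)$ equal one near $1$, let $0\ne\psi\in C_c^\infty(\R)$, and set
\[
h=\sum_{\nu\ge1}\vartheta(4^\nu t)\,\psi(\la)\cos\big(8^\nu(x-(t-4^{-\nu})\la)\big).
\]
Let $\gamma=\int_{-\infty}^\la(\pa_th+\la'\pa_xh)\,d\la'$. On the support of $\vartheta'(4^\nu t)$ we have $8^\nu|t-4^{-\nu}|\ge c2^\nu$. An integration by parts in $\la'$ gives $|\gamma|\le C2^\nu$ there. Hence $\int|\gamma|\,dt\le C\sum2^{-\nu}$, and $h$ solves \eqref{eq} with $d=1$, $F=\la$ and $b=0$.

At $t=4^{-\nu}$ we have $\int\psi h\,d\la=\cos(8^\nu x)\int\psi^2d\la$, which has no strong limit. Since $h$ is smooth for $t>0$, removing a null set of times does not help. One can add diffusion in further variables on which $h$ does not depend.
\end{example}

\begin{example}\label{ex-2}
\emph{Condition \textup{(F1)} cannot be omitted.} Let $\phi$ be smooth and nondecreasing, zero for $t\le0$, and equal to $4^{-j^2}$ on $[4^{-j},2\cdot4^{-j}]$ for $j\ge1$. With $h$ and $\gamma$ from Example \ref{ex-1}, the function $h(\phi(t),x,\la)$ solves \eqref{eq} with $F=\phi'(t)\la$ and the measure $\phi'(t)\gamma(\phi(t),x,\la)$.

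Every set of density one meets all but finitely many of these intervals, so there is no averaged trace. Yet the fields $\pa_t$ and $\phi'(t)\pa_x$ satisfy (F2) and (F3), with the symbol $\mathrm i(\eta_1+\la\eta_2)$. The example also shows that analyticity in $\la$ alone is not enough in Theorem \ref{t-an}.
\end{example}

\section{Nonlinear degenerate parabolic equations}

We now consider the equation
\begin{equation}\label{nl}
\pa_tu+\Div_xf(t,x,u)=\sum_{i,j=1}^d\pa^2_{x_ix_j}B_{ij}(t,x,u).
\end{equation}
The functions $f$ and $B$ are locally Lipschitz in $u$, and $F=\pa_uf$, $b=\pa_uB$ satisfy our standing assumptions. We use the following form of Panov's notion of quasi-solution, cf.\ \cite{P,EM}.

\begin{definition}
A function $u\in L^\infty(\R^d_+)$ is a \emph{quasi-solution} to \eqref{nl} if the distribution
\begin{align*}
-\gamma={}&\pa_t(u-\la)^++\Div_x\big[\one_{u>\la}(f(z,u)-f(z,\la))\big]\\
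&-\sum_{i,j}\pa^2_{x_ix_j}\big[\one_{u>\la}(B_{ij}(z,u)-B_{ij}(z,\la))\big]
\end{align*}
is a measure of finite variation on bounded subsets of $\R^d_+\times\R$.
\end{definition}

Bounded entropy solutions are quasi-solutions if $\nabla_xf$ and $\nabla_x^2B$ are bounded on bounded sets. Indeed, the entropy inequalities bound $-\gamma$ from above by a function with the same property, and testing with cut-off functions bounds its mass up to $t=0$.

Differentiation in $\la$ shows that $h=\one_{\la<u}$ solves \eqref{eq}. As in \cite{P}, the monotonicity of $h$ in $\la$ allows us to require less of the symbol.

\begin{definition}\label{d-wbt}
The pair $(F,b)$ is \emph{weakly bracket traceable} if almost every $(x,\la)$ lies in a bounded open box $O_0\times I_0$ for which there is $n_0$ with the following property. For each open interval $I\Subset I_0$, almost every point of $O_0$ has a neighbourhood $O$ with a frame over $O\times I$ such that $n\le n_0$ and, for a.e.\ $x\in O$ and all $\eta\ne0$, the function $\ell(x,\cdot,\eta)$ is not almost everywhere zero on $I$.
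\end{definition}

By Lemma \ref{l-an}, this holds under (A). The frames in the proof of Theorem \ref{t-iff}(ii) show that it also holds in the setting of that statement, whether or not \eqref{N} is satisfied.

\begin{theorem}\label{t-nl}
Suppose that $(F,b)$ is bracket traceable or weakly bracket traceable; in particular, \textup{(A)} suffices. Then every quasi-solution to \eqref{nl} has a strong trace: there is $u_0\in L^\infty(\R^d)$ such that
\[
\operatorname*{ess\,lim}_{t\to0}u(t,\cdot)=u_0\quad\text{in }L^1_{\rm loc}(\R^d).
\]
\end{theorem}

\begin{proof}
We first show that $h=\one_{\la<u}$ admits an averaged trace. By Theorem \ref{t-main}, only the weak condition has to be considered. Take $I$ and $O$ as in Definition \ref{d-wbt}. Let $\omega_I(z)$ be the essential oscillation of $\la\mapsto h-h_0$ on $I$.

For a.e.\ $x\in O$, consider the essential range of $(a^0,\beta^0)(x,\cdot)$ on $I$. Each of its points determines a linear subspace $\{\ell=0\}$ of $\R^n$, and these subspaces intersect trivially. So some $n$ of them intersect trivially. This is an open condition. Hence there are rational balls $\mathcal B_1,\dots,\mathcal B_n$ in the space of coefficients such that the sets
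\[
I_i(x)=\{\la\in I:\ (a^0,\beta^0)(x,\la)\in\mathcal B_i\}
\]
have positive measure, and for each $\eta\ne0$ at least one of them contains no zero of $\ell(x,\cdot,\eta)$.

Up to a null set, we can therefore split $O_0$ into countably many disjoint Borel sets $O'$, on each of which the frame and the balls are fixed and the numbers $|I_i(x)|$ are bounded below. The function
\[
\rho(x,\la)=\one_{O'}(x)\,\frac1n\sum_{i=1}^n\frac{\one_{I_i(x)}(\la)}{|I_i(x)|}
\]
satisfies \eqref{kappa} with $\kappa=1-1/n$. For $x\in O'$ it is a probability density in $\la$, so
\[
\int\rho\,(h-h_0)^2d\la\le v_\rho^2+\omega_I^2,\qquad\int_I(h-h_0)^2d\la\le2|I|(v_\rho^2+\omega_I^2).
\]
Apply Theorem \ref{t-key} and sum over the sets $O'$, which is allowed because the integrands are bounded. We get
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\infty\!\!\int_{O_0}e^{-2t/\tau}\Big(\int_I(h-h_0)^2d\la-2n_0|I|\,\omega_I^2\Big)dx\,dt\le0 .
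\]

Now divide an interval $I_1\Subset I_0$ into intervals $I$ of length $\eps$. Both $h$ and $h_0$ are nonincreasing in $\la$, with values in $[0,1]$. Hence $\sum_I\omega_I\le2$, and
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\infty\!\!\int_{O_0\times I_1}e^{-2t/\tau}(h-h_0)^2\,d\la\,dx\,dt\le4n_0|O_0|\,\eps .
\]
Since $n_0$ does not depend on $\eps$, the left-hand side is zero. By Lemma \ref{l-T}, $h$ admits an averaged trace.

Up to additive constants, $u$ and $u^2$ are velocity averages of $h$. By Proposition \ref{p-weak} they have essential weak-$\star$ limits $u_0$ and $u_1$. Along a set of density one, $u(t)\to u_0$ strongly, so $u_1=u_0^2$. Therefore $\int_K(u(t)-u_0)^2dx$ has essential limit zero for every compact $K$.
\end{proof}

Coefficients of class $C^1$ in $u$ and independent of $(t,x)$ satisfy (A), so Theorem \ref{t-nl} contains the main theorem of \cite{EM}. We do not settle whether \emph{entropy} solutions have strong traces for all $C^1$ or $C^\infty$ heterogeneous fluxes. The counterexamples of Section 4 are not kinetic functions.

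\begin{example}
Assumption (A) holds for all finite sums
\[
f=\sum_jV_j(t,x)f_j(u),\qquad B=\sum_jA_j(t,x)g_j(u),
\]
where the vector fields $V_j$ and the matrices $A_j\ge0$ are analytic on $\R^{1+d}$, and $f_j,g_j\in C^1(\R)$ with $g_j'\ge0$.

A simple case outside the scope of \cite{AM} is
\[
\pa_tu+\pa_{x_2}(u^2/2)+x_2\,\pa_{x_3}u=\pa^2_{x_1}u .
\]
The diffusion direction and the vectors $(1,F(x,\la))$, with $\la$ in any interval, span the kernel of $dx_3-x_2\,dt$. So the equation is degenerate at every point. As this kernel is not integrable, no change of variables makes the flux homogeneous or turns a variable into a parameter. However, the fields $X_1=\pa_{x_1}$, $X_2=\pa_t+x_2\pa_{x_3}$ and $X_3=\pa_{x_2}$ form a frame, with $k=1$ and
\[
\ell=\eta_1^2+\mathrm i(\eta_2+\la\eta_3).
\]
The same frame works if $u^2/2$ is replaced by $c_1(x)u^2/2$ and $\pa_{x_1}^2u$ by $\pa_{x_1}^2(c_2(x)u)$, with arbitrary bounded measurable $c_1\ne0$ and $c_2>0$. Theorems \ref{t-main} and \ref{t-nl} apply to all these equations.
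\end{example}

\end{document}
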